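\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Online Machine Covering with and without a Precursor:\\ Tight Bounds in Random and Adversarial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online machine covering, jobs are assigned irrevocably to $m$ identical machines so as to maximize the smallest load. For jobs arriving in random order, the optimal competitive ratio was only known to lie between $\Omega(\log m/\log\log m)$ and $O(m^{1/4}\log m)$. We show that it is $\Theta(m^{1/4})$. The lower bound holds for randomized policies that know the number of jobs, and a deterministic policy attains the upper bound. In adversarial order, we show that the optimal randomized ratio is $\Theta(\sqrt m)$, closing the logarithmic gap left by Azar and Epstein in 1997. The two exponents differ because of timing information. If the number of jobs is unknown, random order is asymptotically no easier than adversarial order. One content-free signal near the middle of the input, with relative error $\sigma$, changes the optimal ratio to $\Theta(m^{1/4}+\sqrt{\sigma m})$. Our proofs carry the stochastic-precursor method of Eberle and Lindermayr from stopping to scheduling.
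\end{abstract}

\section{Introduction}

Machine covering is the basic max-min problem of scheduling theory~\cite{DFL,Woe}. Jobs are distributed over $m$ identical machines, and a schedule is as good as its least loaded machine. Equivalently, indivisible goods are shared among $m$ agents with the same additive valuation. The online version is unusually hard. The best deterministic competitive ratio is $m$~\cite{Woe}, and Azar and Epstein~\cite{AE} placed the best randomized ratio between $\Omega(\sqrt m)$ and $O(\sqrt m\log m)$.

Albers, G\'alvez, and Janke~\cite{AGJ} asked how much of this hardness survives when the jobs arrive in uniformly random order. They gave a randomized $O(m^{1/4}\log m)$-competitive policy and a lower bound of $\Omega(\log m/\log\log m)$. To our knowledge, neither bound has been improved. In particular, it has been open whether the ratio is polylogarithmic or polynomial.

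Random order offers a policy two things. The jobs seen so far form a fair sample, and, if the number of jobs is known, the policy can tell what fraction of the input this sample is. The second is pure timing information. Eberle and Lindermayr~\cite{EL} recently isolated information of this kind for the secretary problem. They give the policy a \emph{stochastic precursor}, a signal that has no content and matters only through the moment at which it arrives. Their viewpoint suggests the following question: \emph{How well can machines be covered in random order, and how much of the answer is due to timing?}

An instance consists of $n$ jobs with nonnegative sizes, and there are $m\ge2$ machines. A policy sees the sizes one at a time and assigns each job immediately and irrevocably. We write $\alg$ for the smallest load in its final schedule and $\opt$ for the best value achievable offline. The policy is \emph{$\kappa$-competitive} if $\E[\alg]\ge\opt/\kappa$ on every instance. In \emph{adversarial order}, this must hold for every order fixed in advance. In \emph{random order}, the expectation includes a uniformly random permutation of the jobs. The standard random-order model reveals $n$ in advance.

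To separate timing from sampling, we also consider policies that do not know $n$. A \emph{precursor} is a family of laws $\mu_n$ on $\{0,\dots,n\}\cup\{\infty\}$, known to the policy. On an instance with $n$ jobs, a time $S\sim\mu_n$ is drawn independently of the order, and the policy is notified right after it assigns the $S$-th job. The value $S=\infty$ means that no signal comes.

We determine the optimal ratio up to constant factors in each of the following settings.
\begin{itemize}
\item \textbf{In the standard random-order model} it is $\Theta(m^{1/4})$, for deterministic and randomized policies alike.
\item \textbf{In adversarial order} it is $\Theta(\sqrt m)$ for randomized policies.
\item \textbf{In random order with unknown $n$} it is again $\Theta(\sqrt m)$ for randomized policies. A single precursor interpolates between the two exponents, according to its precision.
\end{itemize}

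Thus a fair sample alone does not improve the exponent. The policy has to know how large a share of the input it has seen, and it has to know this well before the input ends.

\subsection{The results in more detail}

Table~\ref{tab:results} compares our bounds with the previous ones. Throughout, $[n]=\{1,\dots,n\}$, and all hidden constants are absolute. For $0\le\sigma\le\frac14$, the \emph{$\sigma$-precursor} draws $S$ uniformly from the integers between $\lfloor(\frac12-\sigma)n\rfloor$ and $\lceil(\frac12+\sigma)n\rceil$.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Model & Previous lower & Previous upper & This paper\\
\midrule
Random, $n$ known & $\Omega(\log m/\log\log m)$ & $O(m^{1/4}\log m)$ & $\Theta(m^{1/4})$\\
Random, $\sigma$-precursor & -- & -- & $\Theta(m^{1/4}+\sqrt{\sigma m})$\\
Random, no signal & $\Omega(\log m/\log\log m)$ & $O(\sqrt m\log m)$ & $\Theta(\sqrt m)$\\
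Adversarial & $\Omega(\sqrt m)$ & $O(\sqrt m\log m)$ & $\Theta(\sqrt m)$\\
\bottomrule
\end{tabular}
\caption{Optimal randomized competitive ratios. Previous bounds are from~\cite{AGJ,AE}. In the first two rows, our upper bounds are deterministic.}
\label{tab:results}
\end{table}

\paragraph{Random order: lower bound (Section~\ref{sec:lower}).}
Every policy has ratio at least $(m-1)^{1/4}/28$, even if it is randomized and knows $n$ (Theorem~\ref{thm:lower}). The hard instances contain a staircase of size classes, one of which the policy has to single out. The main step shows that an arbitrary schedule can be read as a sequence of bets on the classes, with total stake at most $2$ at any time (Lemma~\ref{lem:bets}).

\paragraph{Random order: an optimal policy (Section~\ref{sec:upper}).}
Our policy is greedy until the signal. It then reserves some machines for small jobs and takes its definition of ``small'' from the jobs seen so far. Its ratio is $O(m^{1/4}+\sqrt{\sigma m})$ (Theorem~\ref{thm:upper}). A policy that knows $n$ can give itself the signal with $\sigma=0$. No random bits are needed, whereas the best deterministic guarantee we know of was the $\Theta(m/\log m)$ ratio of greedy~\cite{AGJ}.

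\paragraph{Random order: arbitrary precursors (Section~\ref{sec:signals}).}
We attach to every precursor a number $\Gamma\ge1$ that measures how many input lengths it can tell apart before the input ends. Every policy has ratio $\Omega(\sqrt{m/\Gamma})$ (Theorem~\ref{thm:signals}). This is what makes our policy optimal for every $\sigma$. It also shows that the power-law precursors of~\cite{EL} do not improve the ratio $\Theta(\sqrt m)$, whatever their exponent.

\paragraph{Adversarial order (Section~\ref{sec:adversarial}).}
We give a randomized $512\sqrt m$-competitive policy (Theorem~\ref{thm:adversarial}). The earlier logarithmic loss came from guessing how many machines to reserve. We show that instances needing a large reserve are easier in other respects, so the guess can be drawn from a summable distribution.

The main text states the results and explains the ideas. Complete proofs are in the appendix.

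\subsection{Further related work}

Three ingredients come from Eberle and Lindermayr~\cite{EL}. The first is the content-free signal. The second is the pairing of this signal with an independent random threshold. The third is their method for proving optimality in adversarial order: take instances that end at different steps of one staircase, sum the success probabilities with suitable weights, and use that a policy stops at most once for each signal time. A scheduling policy never stops, and Lemma~\ref{lem:bets} supplies the missing substitute for stopping only once.

Splitting the machines into two groups and separating the jobs by a random threshold is due to Azar and Epstein~\cite{AE}. Albers, G\'alvez, and Janke~\cite{AGJ} used a sample to confine this threshold to about $\sqrt m$ ranks. Our policies refine these two. The lower bound of~\cite{AGJ} also uses widely separated size classes, through a variant of the secretary problem. An uncertainty of $\sqrt m$ in the rank of a job is familiar from the multiple-choice secretary problem~\cite{Kle}. We obtain random bits from the rank of a sequence among its rearrangements, following Elias~\cite{Eli}. Random-order inputs are also used as a source of random bits in~\cite{BKZ}.

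Machine covering becomes much easier if jobs may migrate~\cite{SSS,GSV}. For agents with different valuations, near-optimal random-order guarantees are known when the optimum is large compared with single items~\cite{HKPS}. Makespan minimization in random order has been studied on identical~\cite{AJ1,AJ2} and unrelated machines~\cite{IKL}. Huang and Jiang~\cite{HJ} show that arrival times also help in random-order facility location.

\section{Random-order model: lower bound}\label{sec:lower}

\subsection{Warm-up: a single guess}

We first explain the exponent informally. Suppose that the input has about $m$ huge jobs, about $m$ negligible jobs, and between them $G$ size classes of $s$ jobs each. Consecutive classes differ in size by an enormous factor. Call a class \emph{critical} if exactly $m-1$ jobs are larger, and take its size as the unit. The optimum gives every larger job its own machine and piles the critical class on the last machine, for a value of $s$.

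A policy that never piles up equal jobs gets about one unit. Piling up a class below the critical one gains nothing. Piling up a class above it leaves too many machines without a larger job. So the policy has to identify the critical class, which depends on the total number of huge jobs.

The huge jobs act as precursors: they are identical, and only their arrival times are informative. For most of the input, these times leave their total number uncertain by about $\sqrt m$. If $Gs\approx\sqrt m$, every class remains plausible, and one guess earns about $1+s/G$ units. The choice $s=G\approx m^{1/4}$ gives the claimed ratio.

This is not yet a proof. A policy can pile up many classes a little, and it can revise its guess as it learns.

\subsection{Bets and the lower bound}

The next lemma covers all such behavior. Fix positive integers $G$ and $N$. In a \emph{staircase sequence}, job $t$ has a class $c_t\in\{0,\dots,G+1\}$ and size $N^{c_t}$.

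\begin{lemma}[Bets]\label{lem:bets}
Consider any assignment of a staircase sequence to the machines. There are numbers $\phi_i(t)\ge0$ for $i\in[G]$ and $t\ge1$, determined by the classes and machines of jobs $1,\dots,t-1$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item For every $t$, we have $\sum_{i=1}^G\phi_i(t)\le2$.
\item If $n\le N$ and exactly $m-1$ of the first $n$ jobs have class greater than $i$, then the first $n$ jobs satisfy
\[
\frac{\opt}{N^i}\ \ge\ \sum_{t=1}^n\one[c_t=i]
\qquad\text{and}\qquad
\frac{\alg}{N^i}\ \le\ 3+\sum_{t=1}^n\phi_i(t)\,\one[c_t=i].
\]
\end{enumerate}
\end{lemma}

We think of $\phi_i(t)$ as a bet, placed before job $t$ is seen, that class $i$ is critical. The reason for~(i) is that each pile of larger jobs increases the number of machines that class $i$ would have to cover. A class is worth piling up only after its own piles outweigh all those above it. Hence the worthwhile classes have geometrically decreasing payoffs.

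It remains to bound how well the bets can be aimed. With $r$ jobs to go, no class is critical with conditional probability more than $O(1/\sqrt{r+1})$. This bound grows toward the end of the input, but slowly enough that its sum over all times is $O(\sqrt m)$.

\begin{theorem}[Random-order lower bound]\label{thm:lower}
In random order, every randomized policy has competitive ratio at least $(m-1)^{1/4}/28$, even if it knows that $n=2(m-1)$.
\end{theorem}

\section{Random-order model: an optimal policy}\label{sec:upper}

\subsection{Warm-up: where greedy fails}

The \emph{greedy} policy assigns each job to a least loaded machine. For the analysis of our policies, we may assume $\opt>0$ and scale so that $\opt=1$. Index the jobs by size, $a_1\ge\dots\ge a_n$, and write $a(T)$ for the total size of a set $T$ of jobs. A job is \emph{large} if its size is at least $\frac12$. The \emph{deficit} $d$ is $m$ minus the number of large jobs. The \emph{tail} consists of the jobs with index at least $m$.

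\begin{lemma}[Greedy]\label{lem:greedy}
In every order, greedy has value at least $a_m$. If $d\ge1$, then the tail has total size at least $d/2$, and greedy has value at least $d/(2m)$.
\end{lemma}

For $\rho\ge8$, call an instance \emph{$\rho$-hard} if $a_m<1/\rho$ and $d\le m/\rho$. A $\rho$-hard instance has $d\ge1$. On all other instances, greedy has value at least $1/(2\rho)$.

\subsection{Reserves and thresholds}

A \emph{reserve policy} is greedy up to some time, at which it reserves the $D$ least loaded machines, where $1\le D<m$. It then \emph{diverts} some of the remaining jobs. A diverted job goes to a least loaded reserved machine, and every other job goes to a least loaded unreserved machine.

\begin{lemma}[Reserves]\label{lem:reserve}
Run a reserve policy on a $\rho$-hard instance, in any order. Suppose that $D\ge d$ and that no large job is diverted. Then every set $T'$ of diverted tail jobs satisfies
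\[
\alg\ \ge\ \min\Bigl\{\frac12,\ \frac{a(T')}{D}-\frac1\rho\Bigr\}.
\]
\end{lemma}

The deficit is unknown, so we guess it. Let $h$ be the largest integer with $8^h<m$, and set
\begin{equation}\label{eq:D}
\pr[D=8^j]=2^{-j-2}\qquad\text{for } j=0,\dots,h.
\end{equation}
With the remaining probability, which exceeds $\frac12$, we set $D=0$ and stay greedy throughout. On a $\rho$-hard instance, let $D^\star$ be the least power of $8$ that is at least $d$. Then
\begin{equation}\label{eq:Dstar}
d\le D^\star<8d\le m
\qquad\text{and}\qquad
\pr[D=D^\star]\ge\frac1{8d^{1/3}}.
\end{equation}

\paragraph{The policy.}
Let $\rho=(\sqrt m+\sigma m)^{1/2}$, and let $\mathcal R$ be the set of integers within distance $4\rho^2$ of $m/2$.
\begin{enumerate}[nosep]
\item Assign greedily until the signal. The first $S$ jobs form the \emph{sample}.
\item Draw $D$ from~\eqref{eq:D}, and independently draw $R$ uniformly from $\mathcal R$.
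\item If $D=0$ or $R\notin[S]$, stay greedy. Otherwise reserve $D$ machines, and divert exactly the jobs that are no larger than the $R$-th largest job of the sample.
\end{enumerate}

Step~2 needs one uniform seed with $M=2^{h+2}|\mathcal R|$ possible values, and we take it from the input. The sizes in the sample can be arranged in some number $Q$ of distinct sequences. If $Q<M$, we stay greedy. Otherwise the seed is the lexicographic rank of the observed sequence modulo $M$. The resulting policy is deterministic and runs in polynomial time. For $m<10^{12}$ we simply use greedy.

To see why this works, note that the signal locates the $m$-th largest job to within $O(\rho^2)$ ranks. On a $\rho$-hard instance, the threshold can be any of the first $\Theta(d\rho)$ tail jobs, so it is right with probability $\Omega(\min\{1,d/\rho\})$. This probability grows with $d$ fast enough to pay for the factor $d^{-1/3}$ in~\eqref{eq:Dstar}.

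\begin{theorem}[Deterministic policy]\label{thm:upper}
Let $0\le\sigma\le\frac14$, and suppose that the precursor always satisfies $|S-n/2|\le\sigma n+1$. In random order, the deterministic policy above is $O(m^{1/4}+\sqrt{\sigma m})$-competitive.
\end{theorem}

The policy needs only an upper bound on the error of the signal. If $n$ is known, it can use $S=\lfloor n/2\rfloor$ and $\sigma=0$. Together with Theorem~\ref{thm:lower}, this closes the gap left in~\cite{AGJ}.

\begin{corollary}\label{cor:main}
In random order with known $n$, the optimal competitive ratio of online machine covering is $\Theta(m^{1/4})$, both for deterministic and for randomized policies.
\end{corollary}

\section{Random-order model: arbitrary precursors}\label{sec:signals}

We now bound what any precursor can contribute when $n$ is unknown. For $0\le s<t\le2m$, let
\[
\nu_t(s)=\max\bigl\{\mu_n(s):\ \max\{t,m\}\le n\le2m\bigr\},
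\qquad\text{and put}\qquad
\Gamma=1+\max_{t\in[2m]}\ \sum_{s=0}^{t-1}\nu_t(s).
\]
Thus $\nu_t(s)$ is the largest likelihood of the signal time $s$ among the input lengths still possible at time $t$. The number $\Gamma$ is large only if these lengths lead to very different signal times.

\begin{theorem}[Arbitrary precursors]\label{thm:signals}
In random order with unknown $n$ and any precursor, every randomized policy has competitive ratio at least $\frac1{32}\sqrt{m/\Gamma}$.
\end{theorem}

The hard instances are prefixes of one random staircase sequence. The $i$-th prefix ends just before the $m$-th job of class greater than $i$. This makes class $i$ critical and keeps the order uniformly random. For each signal time, the policy has a single run on the common sequence, and hence a single budget of bets. Summing over signal times costs the factor $\Gamma$.

For $\alpha>0$, the $\alpha$-power law of~\cite{EL}, applied to the end of the input, is the precursor with $\mu_n(s)=(s^\alpha-(s-1)^\alpha)/n^\alpha$ for $s\in[n]$.

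\begin{corollary}\label{cor:signals}
Consider random order with unknown $n$.
\begin{enumerate}[label=(\roman*),nosep]
\item With the $\sigma$-precursor, the optimal ratio is $\Theta(m^{1/4}+\sqrt{\sigma m})$, both for deterministic and for randomized policies.
\item With no signal, or with an $\alpha$-power precursor for any $\alpha>0$, the optimal randomized ratio is $\Theta(\sqrt m)$.
\end{enumerate}
\end{corollary}

Part~(ii) contrasts with the secretary problem, where the success probability tends to one as $\alpha$ grows~\cite{EL}. Here a larger $\alpha$ makes the signal more precise, but it also leaves fewer jobs on which to use it.

\section{Adversarial order}\label{sec:adversarial}

In adversarial order there is no sample, so the policy chooses its threshold by marking jobs at random, as in~\cite{AE}. It draws $D$ from~\eqref{eq:D} before the first job and is greedy if $D=0$. Otherwise it reserves $D$ machines at once and marks every job independently with probability $1/m$. It diverts a job exactly when some earlier marked job has at least half its size.

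\begin{theorem}[Adversarial optimum]\label{thm:adversarial}
This policy is $512\sqrt m$-competitive in adversarial order and does not need to know $n$. Hence the optimal randomized ratio in adversarial order is $\Theta(\sqrt m)$.
\end{theorem}

The matching lower bound is due to Azar and Epstein~\cite{AE}. It also follows from Theorem~\ref{thm:signals} with $\Gamma=1$.

\section{Discussion and limitations}

Random order reduces the ratio of machine covering from $\Theta(\sqrt m)$ to $\Theta(m^{1/4})$, provided that the policy has timing information. One signal at the midpoint, with relative error $O(1/\sqrt m)$, is as useful as knowing $n$, up to a constant factor.

Our bounds are tight only up to constant factors. We have not optimized these, and those in Theorem~\ref{thm:upper} are very large. The hard instances use job sizes spread over an exponential range. Some such spread is necessary, since polynomially related sizes admit a logarithmic ratio even in adversarial order~\cite{AE}. We do not determine the best deterministic ratio in random order when there is no signal and $n$ is unknown.

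\begin{thebibliography}{99}
\small
\bibitem{AGJ} S.~Albers, W.~G\'alvez, and M.~Janke. Machine covering in the random-order model. ISAAC 2021. arXiv:2110.09161.
\bibitem{AJ1} S.~Albers and M.~Janke. Scheduling in the random-order model. ICALP 2020. arXiv:2006.00386.
\bibitem{AJ2} S.~Albers and M.~Janke. Scheduling in the secretary model. FSTTCS 2021. arXiv:2103.16340.
\bibitem{AE} Y.~Azar and L.~Epstein. On-line machine covering. \emph{Journal of Scheduling} 1(2), 1998. Preliminary version in ESA 1997.
\bibitem{BKZ} A.~Borodin, C.~Karavasilis, and D.~Zhang. Online randomness extraction: Simulating barely random algorithms in the random order arrival model. Preprint, 2025.
\bibitem{DFL} B.~L. Deuermeyer, D.~K. Friesen, and M.~A. Langston. Scheduling to maximize the minimum processor finish time in a multiprocessor system. \emph{SIAM Journal on Algebraic and Discrete Methods} 3(2), 1982.
\bibitem{EL} F.~Eberle and A.~Lindermayr. The secretary problem with a stochastic precursor. arXiv:2605.22653, 2026.
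\bibitem{Eli} P.~Elias. The efficient construction of an unbiased random sequence. \emph{Annals of Mathematical Statistics} 43(3), 1972.
\bibitem{GSV} W.~G\'alvez, J.~A. Soto, and J.~Verschae. Symmetry exploitation for online machine covering with bounded migration. \emph{ACM Transactions on Algorithms} 16(4), 2020.
\bibitem{HKPS} M.~Hajiaghayi, M.~Khani, D.~Panigrahi, and M.~Springer. Online algorithms for the Santa Claus problem. NeurIPS 2022.
\bibitem{HJ} Y.~Huang and S.~H.-C. Jiang. The power of arrival times in random-order online facility location. arXiv:2607.10564, 2026.
\bibitem{IKL} S.~Im, R.~Kumar, S.~Li, A.~Petety, and M.~Purohit. Online load and graph balancing for random order inputs. SPAA 2024. arXiv:2405.07949.
\bibitem{Kle} R.~Kleinberg. A multiple-choice secretary algorithm with applications to online auctions. SODA 2005.
\bibitem{SSS} P.~Sanders, N.~Sivadasan, and M.~Skutella. Online scheduling with bounded migration. \emph{Mathematics of Operations Research} 34(2), 2009.
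\bibitem{Woe} G.~J. Woeginger. A polynomial-time approximation scheme for maximizing the minimum machine completion time. \emph{Operations Research Letters} 20(4), 1997.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:lower}}

We begin with the deterministic part of the argument.

\begin{proof}[Proof of Lemma~\ref{lem:bets}]
Call a job a \emph{repeat} if it is placed on a machine that already holds a job of its class. Let $\Delta_j(t)$ be the number of repeats of class $j$ among the first $t$ jobs, and put
\[
V_i(t)=1+\sum_{j=i+1}^{G+1}\Delta_j(t),
\qquad
\phi_i(t)=
\begin{cases}
1/V_i(t-1) & \text{if }\Delta_i(t-1)\ge V_i(t-1),\\
0 & \text{otherwise.}
\end{cases}
\]
Both $\Delta_i$ and $V_i$ are integer-valued and nondecreasing in $t$.

\smallskip\noindent\textbf{Property (i).}
If $\phi_i(t)>0$ and $j<i$, then
\[
V_j(t-1)\ge V_i(t-1)+\Delta_i(t-1)\ge2V_i(t-1).
\]
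So the nonzero numbers $\phi_i(t)$, listed by decreasing class, are at most $1,\frac12,\frac14,\dots$.

\smallskip\noindent\textbf{Property (ii).}
Give each of the $m-1$ jobs of class greater than $i$ its own machine, and put all other jobs on the last machine. Since $N^{i+1}\ge nN^i$, this proves the bound on $\opt$.

A machine that holds a job of class greater than $i$ also holds such a job that is not a repeat. There are $(m-1)-(V_i(n)-1)=m-V_i(n)$ of these non-repeats. Hence at least $V_i(n)$ machines hold no job of class greater than $i$. One of them holds at most $\Delta_i(n)/V_i(n)$ repeats of class $i$, and at most one further job of class $i$. All lower classes together have size at most $nN^{i-1}\le N^i$. Therefore,
\begin{equation}\label{eq:pile}
\frac{\alg}{N^i}\le2+\frac{\Delta_i(n)}{V_i(n)}.
\end{equation}

Consider the repeats of class $i$ that occur at times $t\le n$ with $\phi_i(t)=0$. If there are any, the last of them satisfies
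\[
\Delta_i(t)=\Delta_i(t-1)+1\le V_i(t-1)\le V_i(n).
\]
So there are at most $V_i(n)$ such repeats. Every other repeat of class $i$ occurs at a time $t$ with $\phi_i(t)=1/V_i(t-1)\ge1/V_i(n)$. It follows that
\[
\frac{\Delta_i(n)}{V_i(n)}\le1+\sum_{t=1}^n\phi_i(t)\,\one[c_t=i].
\]
Inserting this into~\eqref{eq:pile} completes the proof.
\end{proof}

We also need a standard estimate for the binomial distribution.

\begin{lemma}\label{lem:binomial}
For $p\in[\frac14,\frac34]$ and integers $r\ge0$ and $j$, we have $\pr[\mathrm{Bin}(r,p)=j]\le2/\sqrt{r+1}$.
\end{lemma}

\begin{proof}
The claim is trivial for $r\le3$. For $|u|\le\pi$,
\[
|1-p+pe^{\mathrm iu}|^2=1-4p(1-p)\sin^2(u/2)\le\exp\Bigl(-\frac{3u^2}{4\pi^2}\Bigr).
\]
By Fourier inversion, the probability is at most
\[
\frac1{2\pi}\int_{-\infty}^{\infty}\exp\Bigl(-\frac{3ru^2}{8\pi^2}\Bigr)\,du=\sqrt{\frac{2\pi}{3r}},
\]
which is at most $2/\sqrt{r+1}$ for $r\ge2$.
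\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a $\kappa$-competitive policy, and let
\[
k=m-1,\qquad n=N=2k,\qquad G=\lceil k^{1/4}\rceil,\qquad q=\frac1{4G\sqrt k}.
\]
Draw the classes $c_1,\dots,c_n$ independently. Class $G+1$ has probability $\frac12$, each class in $[G]$ has probability $q$, and class $0$ has the remaining probability. For $i\in[G]$, let $A_i$ be the event that exactly $k$ jobs have class greater than $i$.

The event $A_i$ depends only on the multiset of jobs. Given this multiset, the order is uniformly random. Competitiveness therefore implies
\begin{equation}\label{eq:competitive}
\sum_{i=1}^G\frac{\E[\one_{A_i}\opt]}{N^i}\ \le\ \kappa\sum_{i=1}^G\frac{\E[\one_{A_i}\alg]}{N^i}.
\end{equation}

\smallskip\noindent\textbf{The events $A_i$.}
A job has class greater than $i$ with probability $p_i=\frac12+(G-i)q$. We have $0\le p_i-\frac12\le1/(4\sqrt k)$, and in particular $p_i\in[\frac12,\frac34]$. Using $\binom{2k}{k}4^{-k}\ge1/(2\sqrt k)$ and Bernoulli's inequality,
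\[
\pr[A_i]=\binom{2k}{k}4^{-k}\Bigl(1-4\bigl(p_i-\tfrac12\bigr)^2\Bigr)^k\ge\frac3{8\sqrt k}.
\]
Thus $\Pi:=\sum_{i=1}^G\pr[A_i]\ge3G/(8\sqrt k)$.

\smallskip\noindent\textbf{The optimum.}
Given $A_i$, each of the $k$ jobs of class at most $i$ has class $i$ with probability $q/(1-p_i)\ge2q$. By Lemma~\ref{lem:bets}, the left-hand side of~\eqref{eq:competitive} is at least $2kq\,\Pi$.

\smallskip\noindent\textbf{The policy.}
Condition on the random bits of the policy and on $c_1,\dots,c_{t-1}$. This determines $\phi_i(t)$. Job $t$ has class $i$ with probability $q$. If it does, then $A_i$ prescribes the number of jobs of class greater than $i$ among the last $n-t$ jobs. By Lemma~\ref{lem:binomial},
\[
\E\bigl[\one_{A_i}\,\phi_i(t)\,\one[c_t=i]\bigr]\le\frac{2q}{\sqrt{n-t+1}}\,\E[\phi_i(t)].
\]
Both parts of Lemma~\ref{lem:bets} now give
\[
\sum_{i=1}^G\frac{\E[\one_{A_i}\alg]}{N^i}
\le3\Pi+\sum_{t=1}^n\frac{4q}{\sqrt{n-t+1}}
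\le3\Pi+8q\sqrt{2k}
\le3\Pi+12q\sqrt k.
\]

Substituting both estimates into~\eqref{eq:competitive} and using $k^{1/4}\le G\le2k^{1/4}$, we obtain
\[
\frac1\kappa\le\frac3{2kq}+\frac6{\Pi\sqrt k}\le\frac{6G}{\sqrt k}+\frac{16}G\le\frac{28}{k^{1/4}}.\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Let $L$ be the value of greedy. Every job is placed on a machine whose load at that moment is at most $L$. If $L<a_m$, then the $m$ largest jobs go to distinct machines, so every machine has load at least $a_m$. This contradiction shows that $L\ge a_m$.

Now let $d\ge1$. At least $d$ machines of an optimal schedule hold no large job, so the jobs that are not large have total size at least $d$. Exactly $d-1$ of these lie outside the tail, and each has size below $\frac12$. Hence the tail has total size at least $d/2$.

Finally, fix a machine of load $L$ in the greedy schedule, and remove the last job from every other nonempty machine. The remaining jobs have total size at most $mL$. At most $m-1$ jobs were removed, so the remaining total is at least that of the tail. Thus $mL\ge d/2$.
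\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reserve}]
Suppose that some unreserved machine $u$ ends with load below $\frac12$. When the reservation was made, every reserved machine was at most as loaded as $u$, and so held no large job. Since no large job is diverted, all large jobs are on unreserved machines. Each was placed on a machine at most as loaded as $u$, and hence on a machine without another large job. The $m-d$ large jobs therefore occupy $m-d$ distinct unreserved machines other than $u$. This gives $m-d\le m-D-1$, contradicting $D\ge d$.

Let $L$ be the least final load of a reserved machine. When a reserved machine receives its last job from $T'$, its load is at most $L$. Tail jobs have size below $1/\rho$, so the jobs from $T'$ on this machine have total size at most $L+1/\rho$. Summing over the reserved machines gives $a(T')\le D(L+1/\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
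By Lemma~\ref{lem:greedy}, greedy is $2m$-competitive, which suffices for $m<10^{12}$. Assume from now on that $m\ge10^{12}$. Then
\[
\rho\ge m^{1/4}\ge1000,\qquad \rho^2\le m,\qquad |\mathcal R|\le9\rho^2,\qquad M\le36m^{4/3}.
\]
We fix the value of $S$ and prove that $\E[\alg]=\Omega(1/\rho)$. This suffices because $\rho\le m^{1/4}+\sqrt{\sigma m}$.

Given the set of jobs in the sample, all $Q$ arrangements of their sizes are equally likely. If $Q\ge M$, each seed therefore has probability at least $\lfloor Q/M\rfloor/Q\ge1/(2M)$. In particular, whether or not $Q\ge M$, the policy stays greedy with probability at least $\frac14$. If the instance is not $\rho$-hard, this gives $\E[\alg]\ge1/(8\rho)$. Assume from now on that it is $\rho$-hard.

\smallskip\noindent\textbf{Splitting the tail.}
Let $K=\lfloor\rho\min\{d,\rho\}/4\rfloor$. Then
\[
\frac{\rho\min\{d,\rho\}}8\le K\le\frac{\rho^2}4.
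\]
By Lemma~\ref{lem:greedy}, the tail has total size at least $d/2$, and so it has more than $d\rho/2$ jobs. Let $B$ consist of the jobs with indices $m,\dots,m+K-1$, and let $T$ be the rest of the tail. Since $a(B)\le K/\rho\le d/4$, we have $a(T)\ge d/4$.

\smallskip\noindent\textbf{A typical sample.}
The sample is a uniformly random set of $S$ jobs. It contains each job with probability $\gamma=S/n$, where $|\gamma-\frac12|\le\sigma+1/m$ because $n\ge m$. In particular, $\gamma\in[\frac15,\frac45]$. The membership indicators of distinct jobs are negatively correlated. Hence a sum of weights from $[0,w]$, taken over the sample or over its complement, has variance at most $w$ times its mean.

Let $X$ be the number of sample jobs with index below $m$. Let $Y$ be the number of sample jobs in $B$, and let $Z$ be the total size of the jobs of $T$ outside the sample. Then
\[
\E X=\gamma(m-1),\qquad \E Y\ge K/5,\qquad \E Z\ge d/20.
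\]
Chebyshev's inequality gives
\[
\pr\bigl[|X-\E X|>3\sqrt m\bigr]\le\frac19,\qquad
\pr\Bigl[Y<\frac K{10}\Bigr]\le\frac{20}K\le\frac{160}\rho,\qquad
\pr\Bigl[Z<\frac d{40}\Bigr]\le\frac{80}\rho.
\]
With probability at least $\frac12$, none of these three events occurs. Fix a set of sample jobs for which this is the case.

\smallskip\noindent\textbf{The seed is available.}
The sample contains at least $X-d\ge(m-1)/5-3\sqrt m-m/1000\ge m/10$ large jobs. It also contains $Y\ge2$ jobs that are not large. Counting only the possible positions of the large jobs gives $Q\ge m^2/200\ge36m^{4/3}\ge M$.

\smallskip\noindent\textbf{Good seeds.}
We have $|X-m/2|\le\sigma m+2+3\sqrt m\le3\rho^2+2$ and $Y\le\rho^2/4$. So all $Y$ integers $R$ with $X<R\le X+Y$ lie in $\mathcal R\cap[S]$. For each of them, the threshold is the size of a job in $B$. Then no large job is diverted, and every job of $T$ outside the sample is diverted. If in addition $D=D^\star$, Lemma~\ref{lem:reserve} and~\eqref{eq:Dstar} show that, in every order,
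\[
\alg\ge\min\Bigl\{\frac12,\ \frac{d/40}{8d}-\frac1\rho\Bigr\}\ge\frac1{500}.
\]
The probability of such a seed is at least
\[
\frac12\cdot\frac1{8d^{1/3}}\cdot\frac Y{9\rho^2}
\ \ge\ \frac{\min\{d,\rho\}}{11520\,d^{1/3}\rho}
\ \ge\ \frac1{11520\,\rho}.
\]
The last step uses $1\le d\le m/\rho\le\rho^3$. Hence $\E[\alg]=\Omega(1/\rho)$.
\end{proof}

\section{Proofs for Section~\ref{sec:signals}}

\begin{proof}[Proof of Theorem~\ref{thm:signals}]
Fix a $\kappa$-competitive policy, defined arbitrarily on histories that cannot occur. Let
\[
N=2m,\qquad G=\lceil\sqrt{\Gamma m}\rceil,\qquad q=\frac1{2G}.
\]
Draw an infinite sequence of independent classes, in which class $G+1$ has probability $\frac12$ and each class in $[G]$ has probability $q$. For $i\in[G]$, let $n_i+1$ be the position of the $m$-th job of class greater than $i$. The instance $J_i$ consists of the first $n_i$ jobs. Let $B_i$ be the event that $m\le n_i\le2m$.

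The event $n_i=n$ says that exactly $m-1$ of the first $n$ jobs have class greater than $i$, and that job $n+1$ does too. It is invariant under permutations of the first $n$ jobs. Given the multiset $J_i$, its order is therefore uniformly random. Let $\alg_i$ be the value of the policy on $J_i$ with a signal drawn from $\mu_{n_i}$. Then
\begin{equation}\label{eq:competitive2}
\sum_{i=1}^G\frac{\E[\one_{B_i}\opt(J_i)]}{N^i}\ \le\ \kappa\sum_{i=1}^G\frac{\E[\one_{B_i}\alg_i]}{N^i}.
\end{equation}

\smallskip\noindent\textbf{The optimum.}
Suppose that $c_t=i$ for some $t\le m$. Then $n_i\ge m$, so job $t$ belongs to $J_i$. Moreover, $n_i\le2m$ whenever at least $m$ of the other $2m$ positions in $[2m+1]$ have class $G+1$. This happens with probability at least $\frac12$. By Lemma~\ref{lem:bets}, the left-hand side of~\eqref{eq:competitive2} is at least
\[
\sum_{i=1}^G\sum_{t=1}^m\pr[c_t=i\text{ and }B_i]\ge\frac{Gmq}2=\frac m4.
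\]

\smallskip\noindent\textbf{The policy.}
Fix the random bits of the policy. For each $s\in\{0,1,\dots\}\cup\{\infty\}$, run it on the infinite sequence with signal time $s$, and let $\phi^s_i(t)$ be the resulting bets. Since the policy does not know $n$, its run on $J_i$ with signal time $s$ is a prefix of this run. Also, $\phi_i^s(t)=\phi_i^\infty(t)$ whenever $s\ge t$. For $t\le2m$, put
\[
\psi_i(t)=\phi_i^\infty(t)+\sum_{s=0}^{t-1}\nu_t(s)\,\phi_i^s(t).
\]
These numbers are determined by the random bits and by $c_1,\dots,c_{t-1}$. Lemma~\ref{lem:bets}(i) gives $\sum_i\psi_i(t)\le2\Gamma$.

On $B_i$, and for $t\le n_i$, we have $\mu_{n_i}(s)\le\nu_t(s)$ for all $s<t$. So the average of $\phi_i^S(t)$ over $S\sim\mu_{n_i}$ is at most $\psi_i(t)$. Lemma~\ref{lem:bets}(ii) now yields
\[
\sum_{i=1}^G\frac{\E[\one_{B_i}\alg_i]}{N^i}
\le3G+\sum_{t=1}^{2m}\sum_{i=1}^G\E\bigl[\psi_i(t)\,\one[c_t=i]\bigr]
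\le3G+2m\cdot2\Gamma q
\le8\sqrt{\Gamma m}.
\]
By~\eqref{eq:competitive2}, $\kappa\ge m/(32\sqrt{\Gamma m})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signals}]
In~(i), the upper bound is Theorem~\ref{thm:upper}. A policy that knows $n$ can draw the signal itself, so Theorem~\ref{thm:lower} gives the lower bound $\Omega(m^{1/4})$. For $\sigma>0$ and $n\ge m$, the law $\mu_n$ is uniform on at least $2\sigma m$ values. Thus $\nu_t(s)\le1/(2\sigma m)$ and $\Gamma\le1+1/\sigma\le2/\sigma$. Theorem~\ref{thm:signals} gives the lower bound $\Omega(\sqrt{\sigma m})$.

In~(ii), the upper bound is Theorem~\ref{thm:adversarial}. Without a signal, $\Gamma=1$. For an $\alpha$-power precursor,
\[
\sum_{s=0}^{t-1}\nu_t(s)\le\sum_{s=1}^{t-1}\frac{s^\alpha-(s-1)^\alpha}{t^\alpha}\le1,
\]
so $\Gamma\le2$. In both cases Theorem~\ref{thm:signals} gives the lower bound $\Omega(\sqrt m)$.
\end{proof}

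\section{Proofs for Section~\ref{sec:adversarial}}

\begin{proof}[Proof of Theorem~\ref{thm:adversarial}]
Let $\rho=64\sqrt m$, and fix an instance and its order. We show that $\E[\alg]\ge1/(8\rho)$. If the instance is not $\rho$-hard, the choice $D=0$ already gives $\E[\alg]\ge1/(4\rho)$. Assume that it is $\rho$-hard.

Let $\mathcal E$ be the event that $D=D^\star$ and that no job with index below $m$ is marked. By~\eqref{eq:Dstar},
\[
\pr[\mathcal E]\ge\frac1{8d^{1/3}}\Bigl(1-\frac1m\Bigr)^{m-1}\ge\frac1{8e\,d^{1/3}}.
\]
On $\mathcal E$, every diverted job has size at most $2a_m<\frac12$, so no large job is diverted. The marks of the tail jobs are independent of $\mathcal E$.

Divide the tail jobs of positive size into groups, where group $g\ge0$ contains the sizes in $(2^{-g-1}/\rho,\,2^{-g}/\rho]$. Let $K=\lfloor d\rho/8\rfloor$, so that $d\rho/16\le K\le m$. Call a job \emph{late} if at least $K$ jobs of its group arrive before it. The tail jobs that are not late have total size at most
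\[
\sum_{g\ge0}\frac{K2^{-g}}\rho=\frac{2K}\rho\le\frac d4.
\]
By Lemma~\ref{lem:greedy}, the late jobs have total size at least $d/4$. Each has size below $\frac14$, so we can fix a set $T$ of late jobs with $d/4\le a(T)\le d/2$.

A late job is diverted whenever an earlier job of its group is marked. Given $\mathcal E$, this has probability at least
\[
1-\Bigl(1-\frac1m\Bigr)^K\ge\frac K{2m}\ge\frac{d\rho}{32m}.
\]
Let $T'$ be the set of diverted jobs in $T$. Since $a(T')/D^\star\le\frac12$, Lemma~\ref{lem:reserve} gives $\alg\ge a(T')/D^\star-1/\rho$ on $\mathcal E$. Using $D^\star<8d$ and $\rho^2=4096m$, we obtain
\[
\E[\alg\mid\mathcal E]\ge\frac1{8d}\cdot\frac d4\cdot\frac{d\rho}{32m}-\frac1\rho=\frac{4d-1}\rho\ge\frac{3d}\rho.
\]
As $\alg\ge0$ always, it follows that
\[
\E[\alg]\ge\frac{3d^{2/3}}{8e\rho}\ge\frac1{8\rho}=\frac1{512\sqrt m}.\qedhere
\]
\end{proof}

\end{document}
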